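\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\pa}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}
\title[Nodal sets of vibrating plates]{The lower bound in Yau's conjecture for vibrating plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $\Delta^2u=\lambda u$ on a smooth compact Riemannian manifold of dimension $n$, with clamped, simply supported or free boundary. We prove that for large $\lambda$ the nodal set of $u$ has $(n-1)$-dimensional measure at least $c\lambda^{1/4}$, even though it need not become dense. For clamped plates in smooth Euclidean domains this matches the recent upper bound of Liu, Tian and Yang. The analogous bound holds for all powers of the Laplacian with Dirichlet conditions.

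The proof has two parts. First, adapting an iteration of Georgiev and Mukherjee, we show that Logunov's lower bound for the Helmholtz equation survives exponentially small continuous perturbations. Second, we show that every high eigenfunction of a plate is such a perturbation on some ball of fixed size.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge2$, with smooth metric and nonempty smooth boundary. We study real functions $u\not\equiv0$, smooth up to the boundary, which satisfy
\begin{equation}\label{eq}
(-\Delta)^mu=k^{2m}u,\qquad m\ge2,\quad k\ge1,
\end{equation}
and $m$ homogeneous boundary conditions. Thus the eigenvalue is $\lambda=k^{2m}$ and the wavelength is of order $1/k$. The nodal set $Z_u$ is the set of zeros of $u$ in the interior of $M$. When $m=2$ and $M$ is a planar domain, $Z_u$ is the figure traced by sand in Chladni's experiment with a vibrating plate.

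We write $d(x)=\dist(x,\pa M)$, and $\HH^s$ for Hausdorff measure. Constants $c,C>0$ may depend on the manifold, the boundary value problem and any parameters already fixed, but never on $u$ or $k$. The notation $X\lesssim Y$ stands for $X\le CY$.

\subsection{Nodal sets of plates}
Yau \cite{Y} conjectured that a Laplace eigenfunction of frequency $k$ on a closed manifold has nodal volume comparable to $k$. Donnelly and Fefferman \cite{DF} proved this for analytic metrics. For smooth metrics Logunov proved the lower bound \cite{L1} and a polynomial upper bound \cite{L2}; counterexamples to the linear upper bound in dimensions three and four were recently given in \cite{OA}. The local estimate behind the lower bound has been made sharp for Euclidean harmonic functions by Wang \cite{W}.

For $m=2$ there are three classical boundary conditions. Let $\nu$ be the unit normal, $\Delta_\pa$ the Laplacian of $\pa M$, and $\sigma\in(-1,\frac12]$ the Poisson ratio. The plate is
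\begin{enumerate}
\item[(C)] \emph{clamped} if $u=\pa_\nu u=0$;
\item[(S)] \emph{simply supported} if $u=0$ and $\pa_\nu^2u+\dots=0$;
\item[(F)] \emph{free} if $\pa_\nu^2u+\sigma\Delta_\pa u+\dots=0$ and $\pa_\nu^3u+(2-\sigma)\Delta_\pa\pa_\nu u+\dots=0$.
\end{enumerate}
The dots denote terms of lower order. In Kirchhoff's theory they involve the curvature of the boundary; we allow any fixed ones with smooth coefficients.

Work on Yau's problem for plates has concentrated on the upper bound. Kukavica \cite{Ku} proved $\HH^{n-1}(Z_u)\lesssim k$ for analytic elliptic boundary value problems of any order; see also Lin and Zhu \cite{LZ}. For clamped plates, analyticity of the boundary has now been removed.

\begin{theorem}[Liu, Tian and Yang \cite{LTY}]\label{LTY}
In a bounded connected smooth domain of $\RR^n$, solutions of $\Delta^2u=\lambda u$ with condition {\rm(C)} satisfy $\HH^{n-1}(Z_u)\lesssim\lambda^{1/4}$.
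\end{theorem}

The lower bound for the Laplacian rests on two facts: every ball of radius $C/k$ contains a zero, and a zero at the centre of such a ball forces nodal volume $ck^{1-n}$ in it. Both fail for the equation $\Delta^2u=k^4u$. Indeed, let $v$ and $w$ be the radial solutions of $\Delta v=-k^2v$ and $\Delta w=k^2w$ in $\RR^n$ that equal $1$ at the origin. Then $w-v$ solves the plate equation and has exactly one zero. Boundary conditions do not restore density: Enciso and Greilhuber \cite{EG} found small deformations of the disc with clamped eigenfunctions of arbitrarily high frequency that have no zero in a disc of fixed radius.

As far as we know, no lower bound of order $k$ has been obtained for plates, except when variables separate or the problem reduces to one for the Laplacian. Our main result supplies it.

\begin{theorem}\label{main}
Let $u$ solve \eqref{eq}. Assume either that $m=2$ and one of {\rm(C)}, {\rm(S)}, {\rm(F)} holds, or that $m\ge2$ and $u=\pa_\nu u=\dots=\pa_\nu^{m-1}u=0$ on $\pa M$. There are $c,C,k_0>0$ such that for $k\ge k_0$,
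\begin{equation}\label{low}
\HH^{n-1}(Z_u)\ge ck\qquad\text{and}\qquad \operatorname{Vol}\{x:\dist(x,Z_u)\le C/k\}\ge c.
\end{equation}
\end{theorem}

The second inequality says that regions free of zeros cannot exhaust the plate. The first, together with Theorem \ref{LTY}, settles Yau's problem for clamped plates in smooth domains.

\begin{corollary}
In a bounded connected smooth domain of $\RR^n$, every clamped plate eigenfunction with sufficiently large eigenvalue $\lambda$ satisfies
\[
c\lambda^{1/4}\le\HH^{n-1}(Z_u)\le C\lambda^{1/4}.
\]
\end{corollary}

We prove no new upper bounds, and we do not treat plates with corners.

\subsection{Admissible boundary conditions}
Only one feature of the boundary conditions matters for the proof. Write them as $B_1u=\dots=B_mu=0$, where the $B_j$ are differential operators of order at most $2m-1$ with smooth coefficients. Near $p\in\pa M$ use coordinates $(x',t)$, where $t=d$ and $x'$ are normal coordinates on $\pa M$ centred at $p$. Take the principal part of $B_j$ at $p$ and replace $\pa_{x'}$ by $i\xi$, with $\xi\in\RR^{n-1}$. This gives an ordinary differential operator $b_j=b_j(p,\xi,\pa_t)$. Put
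\[
\kappa=\sin(\pi/m).
\]

\begin{definition}\label{adm}
The boundary conditions are \emph{admissible} if there is $\theta\in(0,\kappa)$ such that, for all $p$ and $\xi$, a function $y$ on $[0,\infty)$ with $b_1y(0)=\dots=b_my(0)=0$ must vanish identically in each of the following cases:
\begin{enumerate}
\item[(i)] $\xi\ne0$, $(|\xi|^2-\pa_t^2)^my=0$, and $y\to0$ at infinity;
\item[(ii)] $(|\xi|^2-\pa_t^2)^my=y$ and $y=O(e^{-\theta t})$.
\end{enumerate}
\end{definition}

Condition (i) is the usual ellipticity condition of Lopatinskii and Shapiro. Condition (ii) allows waves trapped along the boundary, provided that they decay slowly enough. Such waves do occur at a free edge \cite{Ko}. We check in the Appendix that all the conditions in Theorem \ref{main} are admissible.

\subsection{Perturbations of Helmholtz solutions}
Theorem \ref{main} comes from two statements. The first concerns only the Helmholtz equation.

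\begin{theorem}\label{stable}
Let $K$ be a compact subset of the interior of $M$, let $\Lambda,\gamma>0$ and $0<\tau<\dist(K,\pa M)$. There are $c,C,k_0>0$ with the following property. Let $k\ge k_0$, let $v$ be a real solution of $\Delta v+k^2v=0$ in $M$, and let $f$ be a real continuous function. Suppose that for some $x_0\in K$,
\begin{equation}\label{hyp}
v(x_0)=1,\qquad |v|\le e^{\Lambda k\dist(\cdot,x_0)}\ \text{ and }\ |f-v|\le e^{-\gamma k}\ \text{ on }B(x_0,\tau).
\end{equation}
Then \eqref{low} holds with $Z_f$ in place of $Z_u$.
\end{theorem}

Here $f$ satisfies no equation, and $\gamma$ may be arbitrarily small compared with $\Lambda$.

The idea of the proof is taken from Georgiev and Mukherjee \cite{GM}, who bounded from below the volume of a $\delta$-neighbourhood of the nodal set of a Laplace eigenfunction, building on \cite{JM} and \cite{L1}. They pass to smaller balls as long as the doubling exponent is large, use the balance between the two signs once it is controlled, and stop at the resolution $\delta$. A balance of signs at a finite resolution is not destroyed by a sufficiently small perturbation, and this is what we exploit. We need in addition to discard the cubes whose exponent is still large at the final scale, and to control the amplitude of $v$ on the others.

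The second statement provides a ball on which Theorem \ref{stable} applies.

\begin{theorem}\label{dom}
For admissible boundary conditions there are $K,\Lambda,\gamma,\tau$ as above and $k_0>0$ with the following property. Every solution $u$ of \eqref{eq} with $k\ge k_0$ satisfying these conditions can be multiplied by a nonzero constant so that \eqref{hyp} holds, for some $x_0\in K$, with
\[
f=u,\qquad v=\frac1m\sum_{l=0}^{m-1}k^{-2l}(-\Delta)^lu .
\]
\end{theorem}

This $v$ solves the Helmholtz equation. Hence \eqref{low} holds for all admissible boundary conditions, and Theorem \ref{main} follows.

\section{Auxiliary results about doubling exponents}\label{aux}

If $\Delta v+k^2v=0$, then $U(x,s)=e^{ks}v(x)$ is harmonic on $M\times\RR$. Cover $K$ by finitely many charts in the interior of $M$. In each product chart, $U$ solves a uniformly elliptic equation in divergence form with smooth coefficients.

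In this section and the next, $U\not\equiv0$ is harmonic, and balls and closed cubes are Euclidean ones in these $(n+1)$-dimensional charts. A cube $Q$ has side $\ell(Q)$, and $aQ$ is the concentric cube of side $a\ell(Q)$. All cubes are smaller than a fixed constant, and $100(n+1)Q$ is assumed to lie in the chart. Following \cite{LM}, define the doubling exponent
\[
N(Q)=\sup_{x\in Q,\ r\le\ell(Q)}\log\frac{\sup_{B(x,10(n+1)r)}|U|}{\sup_{B(x,r)}|U|}.
\]
It is monotone under inclusion of cubes. We use the following known facts, with constants independent of $U$.

\begin{theorem}\label{known}
There are an integer $A\ge2$ and a number $N_0\ge1$ for which the following hold.
\begin{enumerate}
\item[(a)] Let $\mathcal N(B)=\log(\sup_{2B}|U|/\sup_B|U|)$ for a ball $B$. Then $\mathcal N(aB)\lesssim\mathcal N(B)+1$ for $0<a\le\frac12$.
\item[(b)] If $q\subset Q$ and $a=\ell(Q)/\ell(q)\ge2$, then $\sup_q|U|\ge a^{-C(N(Q)+1)}\sup_Q|U|$.
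\item[(c)] Among the $A^{n+1}$ equal subcubes of $Q$, at most $\frac14A^n$ have exponent at least $\max(N(Q)/2,N_0)$.
\item[(d)] If $N(Q)\le N_0$, then $\HH^n(Z_U\cap Q)\lesssim\ell(Q)^n$.
\item[(e)] If $U$ has a zero in $\frac12Q$, then $\HH^n(Z_U\cap Q)\ge c\,\ell(Q)^n$.
\end{enumerate}
\end{theorem}

For (a) and (b) see \cite[Section 2.3]{LM}. Part (c) is Logunov's combinatorial lemma, in the form of \cite[Lemma A]{LM} with the number of subdivisions fixed large enough. Part (d) is due to Hardt and Simon \cite{HS}; see \cite[Lemma 3.1]{LM}. Part (e) is the scaled form of \cite[Theorem 1.2]{L1}.

Let $\DD_j(Q)$ be the partition of $Q$ into $A^{j(n+1)}$ equal cubes. Call a cube $q$ \emph{good} if $N(q)\le N_0$, and \emph{bad} otherwise. Fix $\alpha\ge1$ with $2^\alpha\ge4A$. The next lemma is a variant of the recursion in \cite{L2}.

\begin{lemma}\label{count}
Let $E_j$ be the union of the bad cubes in $\DD_j(Q)$. Then
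\begin{align}
\HH^n(Z_U\cap E_j)&\lesssim2^{-j}N(Q)^\alpha\ell(Q)^n,\label{badmeasure}\\
\frac1{\#\DD_j(Q)}\sum_{q\in\DD_j(Q)}N(q)&\le N_0+A^{-j/\alpha}N(Q).\label{mean}
\end{align}
\end{lemma}

\begin{proof}
Let $S_j$ be the sum of $N(q)^\alpha\ell(q)^n$ over the bad $q\in\DD_j(Q)$. The parent of a bad cube is bad. Fix a bad $q\in\DD_j(Q)$. By (c), its children with exponent at least $\max(N(q)/2,N_0)$ contribute at most $\frac14N(q)^\alpha\ell(q)^n$ to $S_{j+1}$. Its other bad children have exponent below $N(q)/2$, and contribute at most $A2^{-\alpha}N(q)^\alpha\ell(q)^n$. Hence $S_{j+1}\le S_j/2$, and
\[
S_j\le2^{-j}N(Q)^\alpha\ell(Q)^n.
\]
Thus the sum of $N(q)^\alpha$ over the bad $q\in\DD_j(Q)$ is at most $A^{jn}N(Q)^\alpha$. H\"older's inequality gives \eqref{mean}.

Since $S_i\to0$, the set $\bigcap_iE_i$ is $\HH^n$-null. Every other point of $E_j$ lies in a good child of a bad cube of some generation $i\ge j$. For fixed $i$, the sum of $\ell^n$ over these children is at most $AS_i$. Apply (d) and sum over $i\ge j$ to obtain \eqref{badmeasure}.
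\end{proof}

\section{Stability of the nodal volume: Theorem \ref{stable}}

\subsection{Idea of proof}
Lift $v$ and $f$ to $U=e^{ks}v$ and $F=e^{ks}f$. For a cube in which $U$ vanishes, there are two possibilities.
\begin{enumerate}
\item If the doubling exponent is controlled, then $U$ is well above zero on one ball of comparable size and well below zero on another. A small perturbation must vanish between them.
\item If the exponent $N$ is large, we subdivide about $\log N$ times. By then a fixed amount of the nodal volume of $U$ lies in cubes of the first kind. The amplitude of $U$ has dropped by a factor of at most $e^{CN\log N}$.
\end{enumerate}
It remains to find many wavelength cubes on which $U$ is much larger than $e^{-\gamma k}$ and $N\log N=o(k)$. We obtain these by averaging in a small cube around $x_0$.

\subsection{Proof of Theorem \ref{stable}}
In the next two lemmas $F$ is any continuous function.

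\medskip
\noindent{\bf Case I: controlled doubling exponent.}

\begin{lemma}\label{caseI}
There is $c_1>0$ such that, if $q$ is a good cube meeting $Z_U$ and $|F-U|\le c_1\sup_q|U|$ on $7q$, then $\HH^n(Z_F\cap7q)\gtrsim\ell(q)^n$.
\end{lemma}

\begin{proof}
Choose $x\in q\cap Z_U$, and put $r=\ell(q)$ and $S=\sup_{B(x,r)}|U|$. Since $q$ is good, $|U|\le e^{N_0}S$ on $B(x,10(n+1)r)$. In particular $\sup_q|U|\lesssim S$, and $|\nabla U|\lesssim S/r$ on $B(x,3r)$.

Apply Harnack's inequality to $\sup_{B(x,2r)}U-U$ and to $U-\inf_{B(x,2r)}U$. As $U(x)=0$, we obtain $\sup_{B(x,2r)}U\ge cS$ and $\inf_{B(x,2r)}U\le-cS$. By the gradient bound, $B(x,3r)$ contains two balls of radius $c'r$, with $U\ge cS/2$ on one and $U\le-cS/2$ on the other.

If $c_1$ is small, $F$ has opposite signs on these balls. Each segment joining them parallel to the line of centres contains a zero of $F$. So $Z_F\cap B(x,3r)$ projects onto a set containing an $n$-dimensional disc of radius $c'r$. Finally, $B(x,3r)\subset7q$.
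\end{proof}

\noindent{\bf Case II: large doubling exponent.}

\begin{lemma}\label{caseII}
There is $C_1$ with the following property. Suppose that $U$ has a zero in $\frac12q$, that $N\ge\max(N(q),2)$, and that
\[
|F-U|\le e^{-C_1N\log N}\sup_q|U|\quad\text{on }3q.
\]
Then $\HH^n(Z_F\cap3q)\gtrsim\ell(q)^n$.
\end{lemma}

\begin{proof}
By Theorem \ref{known}(e), $\HH^n(Z_U\cap q)\ge c\,\ell(q)^n$. By \eqref{badmeasure} we can choose $j$ with $2\le j\lesssim\log N$ so that the bad cubes of $\DD_j(q)$ carry nodal volume at most $\frac c2\ell(q)^n$. Theorem \ref{known}(d) then shows that at least $c'A^{jn}$ good cubes $q'\in\DD_j(q)$ meet $Z_U$. For each of them, Theorem \ref{known}(b) gives
\[
\sup_{q'}|U|\ge A^{-Cj(N+1)}\sup_q|U|\ge e^{-C'N\log N}\sup_q|U|.
\]
The cubes $7q'$ lie in $3q$ and have bounded overlap. If $C_1$ is large, Lemma \ref{caseI} applies to every $q'$. Summing gives $\HH^n(Z_F\cap3q)\gtrsim A^{jn}(A^{-j}\ell(q))^n$.
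\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Put $U=e^{ks}v$ and $F=e^{ks}f$. Let $Q$ be the cube centred at $(x_0,0)$ with side $\rho$, small enough that $100(n+1)Q$ lies in a chart and in $B(x_0,\tau)\times\RR$. We shall fix $\rho$ below. Until then constants are independent of $\rho$, while $k$ is large depending on $\rho$.

By \eqref{hyp}, $U(x_0,0)=1$ and $|U|\le e^{Ck\rho}$ on $100(n+1)Q$. Hence $\mathcal N(B(x,20(n+1)\rho))\lesssim k\rho$ for every $x\in Q$. Applying Theorem \ref{known}(a) to a bounded number of concentric balls, we get
\begin{equation}\label{NQ}
N(Q)\lesssim k\rho.
\end{equation}

If $U$ has no zero in $\frac12q$, Harnack's inequality along a segment in the $s$ direction gives $e^{k\ell(q)/4}\le C$. So there is a constant $R$ such that $U$ has a zero in $\frac12q$ whenever $\ell(q)\ge R/k$. Choose $J$ so that $\ell_J=A^{-J}\rho$ satisfies $R/k\le\ell_J<AR/k$. Then $J\lesssim\log k$.

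For $q\in\DD_J(Q)$ let $Q=q_0\supset q_1\supset\dots\supset q_J=q$ be its ancestors. By Theorem \ref{known}(b),
\[
0\le\log\frac{\sup_Q|U|}{\sup_q|U|}\lesssim\sum_{i<J}(N(q_i)+1).
\]
Average over $q\in\DD_J(Q)$. By \eqref{mean} and \eqref{NQ}, the average of the logarithm is at most $C(J+N(Q))\le C_2k\rho$. The same two estimates bound the average of $N(q)$ by $k^{1-1/(2\alpha)}$, for large $k$. Since $\sup_Q|U|\ge1$, Markov's inequality shows that at least half of the cubes $q\in\DD_J(Q)$ satisfy both
\begin{equation}\label{typical}
\sup_q|U|\ge e^{-4C_2k\rho}\qquad\text{and}\qquad N(q)\le N:=4k^{1-1/(2\alpha)}.
\end{equation}

Now fix $\rho$ so that $(4C_2+2)\rho\le\gamma/2$. On $3Q$ we have $|F-U|\le e^{2k\rho-\gamma k}$. For the cubes in \eqref{typical} this is at most $e^{-\gamma k/2}\sup_q|U|$. As $N\log N=o(k)$, Lemma \ref{caseII} applies to all of them when $k$ is large. The cubes $3q$ have bounded overlap, and so
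\[
\HH^n(Z_F\cap3Q)\gtrsim(\rho/\ell_J)^{n+1}\ell_J^n\gtrsim k\rho^{n+1}.
\]
We have $Z_F=Z_f\times\RR$, and $\HH^n(E\times I)\lesssim\HH^{n-1}(E)|I|$ for any set $E$ and interval $I$. Therefore $\HH^{n-1}(Z_f)\gtrsim k\rho^n$.

The projections to $M$ of the cubes in \eqref{typical} cover at least half of the base of $Q$, and lie within distance $C/k$ of $Z_f$. This proves the second inequality in \eqref{low}.
\end{proof}

\section{The oscillating part of an eigenfunction: Theorem \ref{dom}}

\subsection{Preliminaries}
Let $\theta$ be as in Definition \ref{adm}, and fix numbers
\[
\theta<\theta_0<\theta_1<\theta_2<\theta_3<\kappa\le1.
\]
Normalize $\|u\|_{L^2(M)}=1$.

\subsubsection{Splitting the eigenfunction}
Condition (i) gives the global and local elliptic estimates of \cite{ADN}. Iterating the global estimate and interpolating, we get $\|u\|_{H^s(M)}\lesssim k^s$ for each integer $s\ge0$. With $\omega=e^{2\pi i/m}$, define
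\[
v_j=\frac1m\sum_{l=0}^{m-1}\omega^{-jl}k^{-2l}(-\Delta)^lu,\qquad 0\le j\le m-1.
\]
Then
\begin{equation}\label{split}
u=\sum_jv_j,\qquad-\Delta v_j=\omega^jk^2v_j,\qquad\|v_j\|_{H^s(M)}\lesssim k^s.
\end{equation}
The function $v=v_0$ is the one in Theorem \ref{dom}. Put $w=u-v$. For $m=2$ this is the classical splitting of a plate vibration into an oscillating and an evanescent part.

\subsubsection{Decay of the evanescent part}
The following estimate is of Agmon's type \cite{Ag}.

\begin{lemma}\label{agmon}
We have $\|e^{\theta_3kd}w\|_{L^2(M)}\lesssim1$, and $|w(x)|\lesssim k^{n/2}e^{-\theta_3kd(x)}$ when $d(x)\ge1/k$.
\end{lemma}

\begin{proof}
Fix $j\ne0$ and let $\eta=e^{\theta_3kd}-1$, a Lipschitz function vanishing on $\pa M$. Put $a=\int\eta^2|\nabla v_j|^2$ and $b=k^2\int\eta^2|v_j|^2$. Testing the equation for $v_j$ with $\eta^2\overline{v_j}$ gives
\[
|a-\omega^jb|\le2\int\eta|\nabla\eta||v_j||\nabla v_j|\le\kappa a+\kappa^{-1}\int|\nabla\eta|^2|v_j|^2.
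\]
On the other hand $|a-\omega^jb|\ge(a+b)\sin(\pi j/m)\ge\kappa(a+b)$. Since $|\nabla\eta|\le\theta_3k(\eta+1)$, it follows that
\[
\kappa\|\eta v_j\|_{L^2}\le\theta_3(\|\eta v_j\|_{L^2}+\|v_j\|_{L^2}).
\]
As $\theta_3<\kappa$, we obtain $\|e^{\theta_3kd}v_j\|_{L^2}\lesssim1$. Interior estimates on balls of radius $1/(2k)$ give the pointwise bound for $v_j$. Now sum over $j\ne0$.
\end{proof}

\subsubsection{A Liouville theorem in the half-space}

\begin{lemma}\label{liouville}
Fix $p\in\pa M$. Let $V(x',t)$ be a smooth solution of $(-\Delta)^mV=V$ in the Euclidean half-space $t\ge0$, annihilated at $t=0$ by the principal parts of $B_1,\dots,B_m$ at $p$. If
\begin{equation}\label{weighted}
\int e^{2\theta_0t}(1+|x'|)^{-n}|V|^2\,dx'\,dt<\infty,
\end{equation}
then $V=0$.
\end{lemma}

\begin{proof}
By local elliptic estimates, each derivative of $V$ is $O(e^{-\theta_0t}(1+|x'|)^{n/2})$. Let $Y(t)$ be the Fourier transform in $x'$ of $(V,\pa_tV,\dots,\pa_t^{2m-1}V)$. For test functions $\phi$ supported in a fixed ball,
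\begin{equation}\label{Ydecay}
|\langle Y(t),\phi\rangle|\lesssim_V e^{-\theta_0t}\|\phi\|_{C^{2n}}.
\end{equation}
The equation and the boundary conditions take the form $Y'=\mathcal A(\xi)Y$ and $\mathcal B(\xi)Y(0)=0$, for matrices that are polynomial in $\xi$. In particular $Y(0)=e^{-t\mathcal A}Y(t)$ as distributions.

Fix $\xi_0$, and choose $\theta'\in(\theta,\theta_0)$ so that no eigenvalue of $\mathcal A(\xi_0)$ has real part $-\theta'$. Near $\xi_0$, the spectral projection $\Pi(\xi)$ for the eigenvalues with real part greater than $-\theta'$ is smooth. By the Cauchy integral formula, every $\xi$-derivative of $\Pi e^{-t\mathcal A}$ is $O(e^{\theta't})$ there. Letting $t\to\infty$ in $\Pi Y(0)=\Pi e^{-t\mathcal A}Y(t)$ and using \eqref{Ydecay}, we find that $\Pi Y(0)=0$ near $\xi_0$.

A vector in $\ker\Pi(\xi)$ is the Cauchy data of a solution of $(|\xi|^2-\pa_t^2)^my=y$ that is $O(e^{-\theta't})$. By condition (ii), $\ker\Pi\cap\ker\mathcal B=0$. The matrix obtained by stacking $\Pi$ and $\mathcal B$ therefore has a smooth left inverse, and $Y(0)=0$ near $\xi_0$. Since $\xi_0$ was arbitrary, $Y(0)=0$, and so $Y(t)=0$ for all $t$.
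\end{proof}

\subsection{Idea of proof}
At distance $T$ from the boundary, $w$ has size at most about $e^{-\theta_3kT}$. We have to show that $v$ is not that small everywhere beyond this distance.
\begin{enumerate}
\item If it were, a Carleman estimate would force $v$, and hence $u$, to decay quickly already on the scale of a wavelength.
\item Rescaling at a suitable boundary point would then contradict Lemma \ref{liouville}.
\item Once $v$ is known to dominate $w$ somewhere, we choose $x_0$ by maximizing $|v|$ against an exponential weight.
\end{enumerate}

\subsection{Proof of Theorem \ref{dom}}
We shall find $T>0$, independent of $u$ and $k$, such that for all large $k$,
\begin{equation}\label{reach}
\|v\|_{L^2(d>T)}\ge e^{-\theta_2kT}.
\end{equation}

\medskip
\noindent{\bf Step 1: fast decay at a fixed distance implies fast decay near the boundary.}
We show that, for a suitable $T$ and large $k$, the failure of \eqref{reach} implies
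\begin{equation}\label{fast}
\int_{d<T}e^{2\theta_0kd}u^2\lesssim1.
\end{equation}
The Carleman estimate is proved by the energy method of Cardoso and Vodev \cite{CV} and Datchev \cite{Da}. The weight has extra convexity at the scale $1/k$, which prevents the loss of a power of $k$ in \eqref{fast}.

In a collar of $\pa M$ write the metric as $dt^2+g_t$, with $t=d$. The volume element is $\varrho\,dt\,d\mu$, where $\mu$ is the measure on $\pa M$ and $\varrho$ is smooth and positive. In this step $\|\cdot\|$ is the norm of $L^2(\pa M,\mu)$, and primes are $t$-derivatives. Let $P_t$ be the nonnegative operator associated with the form
\[
h_t(z)=\int_{\pa M}g_t^{ij}\pa_iz\,\pa_jz\,d\mu.
\]
The function $y=\varrho^{1/2}v$ satisfies $y''-P_ty+k^2y=Wy$, with a smooth function $W$ independent of $k$. Choose $C_0\ge1$ so that $|W|\le C_0$ and $|h_t'|\le C_0h_t$, where $h_t'$ is obtained by differentiating the coefficients.

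Put $\Gamma=3C_0/\theta_1$. Fix $T>0$ so that $2T$ is less than the width of the collar and $2\Gamma T\le\theta_2-\theta_1$. Define
\[
\Phi(t)=\theta_1kt-\frac{\theta_1}2\log(1+kt)+\frac12\Gamma kt^2,\qquad \Psi=k^2+(\Phi')^2-\Phi''.
\]
On $[0,2T]$ we have
\[
\frac{\theta_1k}2\le\Phi'\le k,\qquad\Phi''=\frac{\theta_1k^2}{2(1+kt)^2}+\Gamma k,\qquad\Phi'''<0.
\]
It follows that $0\le\Psi\le2k^2$ for large $k$, and that $\Psi'\ge\theta_1k\Phi''$. By the choice of $\Gamma$,
\begin{equation}\label{convex}
\Psi'-C_0\Psi-C_0\ge\frac{\theta_1^2k^3}{2(1+kt)^2}.
\end{equation}

The function $z=e^\Phi y$ satisfies $z''-P_tz+\Psi z=2\Phi'z'+Wz$. For the energy
\[
E(t)=\|z'\|^2-h_t(z)+\Psi\|z\|^2
\]
we therefore have
\[
E'=4\Phi'\|z'\|^2+2\langle Wz,z'\rangle-h_t'(z)+\Psi'\|z\|^2.
\]
Since $C_0h_t-h_t'\ge0$, this gives
\[
E'-C_0E\ge(4\Phi'-2C_0)\|z'\|^2+(\Psi'-C_0\Psi-C_0)\|z\|^2.
\]
The first term is nonnegative for large $k$. Multiply by $e^{-C_0t}$, integrate up to $T_1=T+1/k$, and use \eqref{convex}:
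\begin{equation}\label{carleman}
k^3\int_0^{T_1}\frac{\|z\|^2}{(1+kt)^2}\,dt\lesssim h_0(z(0))+\|z'(T_1)\|^2+k^2\|z(T_1)\|^2.
\end{equation}

The trace inequality $\|\phi\|_{L^2(\pa M)}^2\lesssim\|\phi\|_{L^2(M)}\|\phi\|_{H^1(M)}$ and \eqref{split} give $h_0(z(0))\lesssim k^3$. Interior estimates on balls of radius $1/(2k)$ bound the last two terms in \eqref{carleman} by
\[
Ce^{2\Phi(T_1)}\int_{d=T_1}(|\nabla v|^2+k^2v^2)\lesssim k^3e^{2\Phi(T_1)}\|v\|_{L^2(d>T)}^2.
\]
We have $\Phi(T_1)\le\theta_2kT+1$. So if \eqref{reach} fails, the right side of \eqref{carleman} is $O(k^3)$. Moreover,
\[
e^{2\Phi}(1+kt)^{-2}\ge e^{2\theta_1kt}(1+kt)^{-3}\gtrsim e^{2\theta_0kt}.
\]
This proves \eqref{fast} with $v$ in place of $u$. Lemma \ref{agmon} gives the same bound for $w$, and \eqref{fast} follows.

\medskip
\noindent{\bf Step 2: rescaling at the boundary.}
Suppose that \eqref{reach} fails along a sequence of eigenfunctions with $k\to\infty$. Then $\|u\|_{L^2(d>T)}\to0$, by Lemma \ref{agmon}. By \eqref{fast} there is thus a constant $R$ such that $\int_{d<R/k}u^2\ge\frac12$ for large $k$.

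Let $\pi$ be the projection of the collar onto $\pa M$. For $p\in\pa M$ let $r_p(x)$ be the distance in $\pa M$ from $\pi(x)$ to $p$, and set
\[
I(p)=\int_{d<T}\frac{e^{2\theta_0kd}\,u^2}{(1+kr_p)^{n}},\qquad I_0(p)=\int_{d<R/k,\ r_p<1/k}u^2.
\]
Since $\pa M$ has dimension $n-1$, Fubini's theorem gives
\[
\int_{\pa M}I\,d\mu\lesssim k^{1-n}\lesssim\int_{\pa M}I_0\,d\mu.
\]
Hence there is a point $p_k$ with $I(p_k)<CI_0(p_k)$, and in particular $I_0(p_k)>0$. In the coordinates $(x',t)$ centred at $p_k$, put
\[
V_k(x',t)=\bigl(k^nI_0(p_k)\bigr)^{-1/2}u(x'/k,t/k).
\]
The integral of $V_k^2$ over $\{|x'|<1,\ 0<t<R\}$ tends to $1$. The integral in \eqref{weighted}, taken for $V_k$ over any fixed compact set, is eventually bounded by a constant independent of that set.

Pass to a subsequence along which the points $p_k$ and their coordinate frames converge, with $p_k\to p$. The rescaled equation converges, locally with all derivatives of its coefficients, to $(-\Delta)^mV=V$. Each rescaled boundary operator, divided by $k$ raised to its order, converges in the same sense to its principal part at $p$. By condition (i), the local elliptic estimates up to the boundary hold uniformly in $k$. A further subsequence of $V_k$ therefore converges in $C^\infty_{\rm loc}$ on the closed half-space. Its limit is nonzero and satisfies the hypotheses of Lemma \ref{liouville}. This contradiction proves \eqref{reach}.

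\medskip
\noindent{\bf Step 3: choice of the ball.}
Choose $\tau\in(0,T/3)$ so small that
\[
\gamma:=\theta_3(T-3\tau)-\theta_2T>0,
\]
and put $\Lambda=T/\tau$ and $K=\{d\ge T-\tau\}$. Let $x_0$ be a point where
\[
G(x)=|v(x)|\exp\bigl(-\Lambda k\,(T-d(x))_+\bigr)
\]
attains its maximum over $M$. By \eqref{reach},
\begin{equation}\label{peak}
|v(x_0)|\ge G(x_0)\gtrsim e^{-\theta_2kT}.
\end{equation}
Sobolev's inequality and \eqref{split} give $|v|\lesssim k^n$, so $G\lesssim k^ne^{-kT}$ outside $K$. As $\theta_2<1$, we conclude that $x_0\in K$ for large $k$.

The function $(T-d)_+$ is $1$-Lipschitz. The maximality of $G(x_0)$ therefore yields
\[
|v(x)|\le|v(x_0)|\,e^{\Lambda k\dist(x,x_0)}\qquad(x\in M).
\]
On $B(x_0,\tau)$ we have $d\ge T-2\tau$. There, Lemma \ref{agmon} and \eqref{peak} give
\[
\frac{|u-v|}{|v(x_0)|}\le Ck^{n/2}e^{-\theta_3k\tau}e^{-\gamma k}\le e^{-\gamma k}
\]
for large $k$. Dividing $u$ by $v(x_0)$, we obtain \eqref{hyp}. \qed

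\section{Appendix: the classical boundary conditions are admissible}

We verify Definition \ref{adm} in each case of Theorem \ref{main}.

\subsection{Dirichlet conditions}
For both equations in Definition \ref{adm}, the $2m$ characteristic roots are symmetric under a change of sign. At most $m$ of them, counted with multiplicity, have negative real part. A decaying solution thus satisfies a constant coefficient equation of order at most $m$. If $y(0)=\dots=y^{(m-1)}(0)=0$, then $y=0$. Any $\theta\in(0,\kappa)$ will do. This includes (C).

\subsection{Simply supported plates}
Now $m=2$ and $\kappa=1$, and we take $\theta=\frac12$. In case (i) we may assume $|\xi|=1$ by homogeneity, so that
\begin{equation}\label{formi}
y=(a_1+a_2t)e^{-t}.
\end{equation}
In case (ii),
\begin{equation}\label{formii}
y=a_-e^{-\mu_-t}+a_+e^{-\mu_+t},\qquad\mu_\pm=\sqrt{|\xi|^2\pm1},
\end{equation}
where $a_-=0$ unless $|\xi|^2\ge\frac54$.

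The boundary conditions are $y(0)=y''(0)=0$. In \eqref{formi} they give $a_1=a_2=0$. In \eqref{formii} they give $a_-=a_+=0$, because $\mu_-^2\ne\mu_+^2$.

\subsection{Free plates}
Again take $\theta=\frac12$. The boundary conditions are
\[
y''(0)=\sigma|\xi|^2y(0),\qquad y'''(0)=(2-\sigma)|\xi|^2y'(0).
\]
For \eqref{formi} they read $(1-\sigma)a_1-2a_2=0$ and $(1-\sigma)a_1+(1+\sigma)a_2=0$. The determinant is $(1-\sigma)(3+\sigma)\ne0$, which proves (i).

For \eqref{formii}, with $\beta=(1-\sigma)|\xi|^2$, they read
\[
(\beta-1)a_-+(\beta+1)a_+=0,\qquad\mu_-(\beta+1)a_-+\mu_+(\beta-1)a_+=0.
\]
If $a_-=0$, the first equation gives $a_+=0$. A nonzero solution therefore requires $x:=|\xi|^{-2}\le\frac45$ and $\mu_+(\beta-1)^2=\mu_-(\beta+1)^2$. In particular $\beta\ne1$, and taking logarithms gives
\begin{equation}\label{edge}
\artanh x=4\artanh\bigl(\min(\beta,1/\beta)\bigr).
\end{equation}
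Since $-1<\sigma\le\frac12$, we have $1/(2x)\le\beta<2/x$, and hence $\min(\beta,1/\beta)\ge x/2$. The right side of \eqref{edge} is thus at least $2x$. The left side is less than $2x$, because $\artanh$ is convex on $[0,1)$ and $\artanh\frac45=\log3<\frac85$. So \eqref{edge} has no solution, and (ii) holds. This completes the proof of Theorem \ref{main}.

\end{document}
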